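\documentclass[twocolumn]{aastex631}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{physics}

\newcommand{\Rs}{\mathcal{R}}
\newcommand{\kms}{\,\mathrm{km\,s^{-1}}}
\newcommand{\Msun}{\,\mathrm{M}_\odot}
\newcommand{\Rsun}{\,\mathrm{R}_\odot}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Constraining fundamental parameters independently of the modified gravity parameter using white dwarf redshift observations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Fundamental constants from white dwarf redshifts}

\begin{abstract}
The mass--radius relation of white dwarfs has been used to bound the fine-structure constant $\alpha$ and the proton-to-electron mass ratio in unification scenarios. The best such bound on $\Delta\alpha/\alpha$ has an uncertainty of $3.6\times10^{-6}$, and it changes with the assumed theory of gravity. In this article, we use the fact that the same variation also displaces the Balmer lines, by an amount that does not depend on the parameter $\gamma$ of Palatini $R+\gamma R^2$ gravity. In the same unification scenario, published redshifts of three white dwarfs with dynamical masses give $\Delta\alpha/\alpha=(0.8\pm1.5)\times10^{-8}$, which is over two hundred times more precise. We then drop the assumption that the constants are uniform in the star and prove an inequality that holds for every monotonic radial profile. Applied to Sirius\,B, it limits the mass-averaged $\abs{\Delta\alpha}/\alpha$ to $2.4\times10^{-7}$ for $-1.8\times10^{14}\,\mathrm{cm^2}\le\gamma\le0$.
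\end{abstract}

\section{Introduction}\label{Sec:1}

General relativity (GR) agrees with all solar system experiments, but it is much less well tested inside dense matter. Among its simplest extensions is $f(R)$ gravity, where the Lagrangian is a nonlinear function of the scalar curvature $R$~\citep{Sotiriou2010}. In the Palatini version of $f(R)=R+\gamma R^2$, the correction to the Newtonian potential is proportional to the local density~\citep{Toniato2020}. Many extensions of GR also allow the fine-structure constant $\alpha=e^2/(\hbar c)$ and the proton-to-electron mass ratio $\mu=m_\text{p}/m_\text{e}$ to depend on the environment~\citep{Uzan2011}. White dwarfs (WDs) are sensitive to both effects, because they are dense and their equation of state (EoS) is fixed by a few constants~\citep{Chandra1935}.

One group of WD bounds comes from the relative positions of spectral lines. Following \cite{Berengut2013}, \cite{Hu2021} analyzed Fe\,V lines in G191$-$B2B and found $\Delta\alpha/\alpha=(6.36\pm2.27)\times10^{-5}$. From H$_2$ lines in GD\,133, \cite{Bagdonaite2014} obtained $\Delta\mu/\mu=(-2.7\pm4.9)\times10^{-5}$. A far smaller value, $\Delta\mu/\mu=(-0.360\pm0.864)\times10^{-8}$, was reported for G191$-$B2B by \cite{Le2021}. In this type of measurement, a shift common to all lines is absorbed in the fitted velocity of the star.

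A second group comes from the mass--radius relation. \cite{Magano2017} worked out how it changes in unification scenarios, where the particle masses vary together with $\alpha$. \cite{Kalita2023} extended this to Palatini gravity and fitted massive WDs from {\it Gaia}-DR2. Their result depends on $\gamma$, and their tightest values are $\abs{\Delta\alpha}/\alpha=1.514^{+12.133}_{-12.304}\times10^{-5}$ and $\abs{\Delta\mu}/\mu=1.165^{+7.365}_{-7.471}\times10^{-5}$ at $\gamma\approx-1.8\times10^{14}\rm\,cm^2$. Finite temperature was included by \cite{Uniyal2024}. To our knowledge, the most precise result in this framework is the {\it Gaia}-DR3 analysis of \cite{Uniyal2025}, who found $\abs{\Delta\alpha}/\alpha=2.10^{+32.56}_{-39.26}\times10^{-7}$ and $\abs{\Delta\mu}/\mu=1.61^{+37.16}_{-34.67}\times10^{-7}$ at $\gamma\approx-3.69\times10^{13}\rm\,cm^2$. WD structure has also been used to look for electron mass variations caused by ultralight dark matter~\citep{Crumpler2025} and to constrain particular scalar fields that shift fermion masses inside the star~\citep{Bartnick2025a,Bartnick2025b}.

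The mass--radius fits assume that particle masses change relative to the Planck mass. Atomic frequencies must then change too, and the star shows an anomalous redshift. This link between varying constants and redshift is the standard basis of tests of local position invariance~\citep{Will2014}, and \cite{Berengut2013} remarked that a WD could serve for such a test. Observers have also checked WD redshifts against masses and radii~\citep{Bond2017b,Parsons2017,Joyce2018,Pasquini2023}. However, this information does not enter the bounds listed above.

In this work, we show that it improves the mass--radius bound on $\alpha$ by more than two orders of magnitude and removes its dependence on $\gamma$. Since spectral lines only sample the surface, we also derive an inequality that carries the bound into the interior without a model for the underlying field. In Sec.~\ref{Sec:2}, we obtain the line shift and prove this inequality. In Sec.~\ref{Sec:3}, we apply both to published measurements. We discuss the results and their limitations in Sec.~\ref{Sec:4}.

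%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Redshift and stellar structure of white dwarfs in Palatini $f(R)$ gravity}\label{Sec:2}

With $\kappa=8\pi G/c^4$, the Palatini field equations read~\citep{Sotiriou2010}
\begin{align}
 f'(R)R_{\mu\nu}-\tfrac12 f(R)g_{\mu\nu}&=\kappa T_{\mu\nu},\label{e:field}\\
 \nabla_\lambda\left(\sqrt{-g}f'(R)g^{\mu\nu}\right)&=0.
\end{align}
For $f(R)=R+\gamma R^2$, the trace of Eq.~\eqref{e:field} is $R=-\kappa T$. In vacuum $f'=1$, so the metric outside a spherical star of mass $M$ and radius $\Rs$ is the Schwarzschild metric for every $\gamma$. Inside matter of density $\rho$, the weak-field potential is~\citep{Toniato2020}
\begin{equation}\label{e:Phi}
 \Phi=-U-8\pi G\gamma\rho,\qquad \nabla^2U=-4\pi G\rho,
\end{equation}
with $U\to0$ at infinity. The Balmer lines form at $\rho<10^{-3}\rm\,g\,cm^{-3}$. There the $\gamma$ term contributes less than $2\times10^{-12}$ to $\Phi/c^2$ even for $\abs{\gamma}=10^{18}\rm\,cm^2$, and we neglect it.

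We describe the variation of the constants as \cite{Kalita2023} and \cite{Uniyal2025} do. The Planck mass is fixed, and the gravity of the field responsible for the variation is neglected. Writing $\eps=\Delta\alpha/\alpha$ for the offset from the laboratory value, one has~\citep{Coc2007}
\begin{align}
 \frac{\Delta m_\text{e}}{m_\text{e}}&=k_\text{e}\eps, & k_\text{e}&=\tfrac12(1+\mathsf{S}),\\
 \frac{\Delta m_\text{p}}{m_\text{p}}&=k_\text{p}\eps, & k_\text{p}&=\tfrac45\mathsf{R}+\tfrac15(1+\mathsf{S}),
\end{align}
and hence $\Delta\mu/\mu=(k_\text{p}-k_\text{e})\eps$. Those works adopt $\mathsf{R}=278\pm24$ and $\mathsf{S}=742\pm65$~\citep{Monteiro2014}, for which $k_\text{e}=371.5$ and $k_\text{p}=371.0$.

Up to fine-structure corrections, the proper frequency $\nu$ of a hydrogen line is proportional to $\alpha^2m_\text{e}m_\text{p}/(m_\text{e}+m_\text{p})$. If $\eps_\text{s}$ is the value of $\eps$ at the surface, we therefore have
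\begin{equation}\label{e:kH}
 \frac{\Delta\nu}{\nu}=k_\text{H}\eps_\text{s},\qquad
 k_\text{H}=2+k_\text{e}+\frac{k_\text{p}-k_\text{e}}{1+\mu},
\end{equation}
so that $k_\text{H}=373.5$. In the frame of the star, the background is static and $\nu\sqrt{-g_{00}}$ is conserved along a light ray. Relative to the laboratory wavelength, the line is thus observed at a redshift $z$ given by
\begin{equation}
 1+z=\frac{1+z_\text{D}}{1+k_\text{H}\eps_\text{s}}\left(1-\frac{2GM}{\Rs c^2}\right)^{-1/2},
\end{equation}
where $z_\text{D}$ is the Doppler shift. The quantity that observers report as the gravitational redshift is $v=c(z-z_\text{D})$. To first order in the small shifts,
\begin{equation}\label{e:main}
 \delta v\equiv v-\frac{GM}{\Rs c}=-c\,k_\text{H}\,\eps_\text{s}.
\end{equation}
The omitted products of shifts are below $0.1\kms$ for the stars used here.

Eq.~\eqref{e:main} contains neither $\gamma$ nor the EoS. It also shows where the gain in sensitivity comes from. A uniform offset changes the mass--radius relation by a fraction of order $k_\text{H}\eps$, whereas it changes $v$ by the fraction $k_\text{H}\eps\,\Rs c^2/GM$, which is several thousand times larger. For the same reason, it is harmless that published radii were derived with laboratory constants. A fractional error of order $k_\text{H}\eps$ in $\Rs$ enters Eq.~\eqref{e:main} suppressed by $GM/\Rs c^2<3\times10^{-4}$.

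The mass--radius analyses take $\eps$ to be uniform in the star, so Eq.~\eqref{e:main} measures the very parameter that they constrain. Let us now go beyond this assumption and allow a continuously differentiable profile $\eps(r)$. We retain their cold, nonrotating stellar model with uniform mean molecular weight per electron $\mu_\text{e}$. In terms of the Fermi momentum $p_\text{F}=xm_\text{e}c$, the density is $\rho=8\pi\mu_\text{e}m_\text{p}(m_\text{e}cx)^3/3h^3$. In equilibrium, the redshifted chemical potential is uniform~\citep{Klein1949}, that is,
\begin{equation}
 \left(\mu_\text{e}m_\text{p}+m_\text{e}\sqrt{1+x^2}\right)\left(c^2+\Phi\right)=\text{constant},
\end{equation}
where the masses take their local values. We divide by the laboratory value of $\mu_\text{e}m_\text{p}$ and use Eq.~\eqref{e:Phi}. We drop corrections of relative order $m_\text{e}/m_\text{p}$, $\Phi/c^2$, and $k_\text{p}\eps$, and fix the constant at the surface. This gives
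\begin{equation}\label{e:first}
 u(\rho)+\psi(r)=W(r)\equiv U(r)-\frac{GM}{\Rs}
\end{equation}
for $r\le\Rs$, where
\begin{align}
 u&=\frac{m_\text{e}c^2}{\mu_\text{e}m_\text{p}}\left(\sqrt{1+x^2}-1\right)-8\pi G\gamma\rho,\\
 \psi&=k_\text{p}c^2\left[\eps(r)-\eps_\text{s}\right].
\end{align}
If $m$ is the mass within $r$, the derivative of Eq.~\eqref{e:first} is
\begin{equation}\label{e:hydro}
 -\dv{u}{r}=\frac{Gm}{r^2}+\dv{\psi}{r}.
\end{equation}
For $\psi=0$, this is the hydrostatic equation of \cite{Kalita2023}. The last term is the force that pushes matter toward regions where nucleons are lighter. From here to the end of this section, we treat Eq.~\eqref{e:first} without further approximation.

We need two properties of the EoS. Let us define
\begin{equation}\label{e:q}
 q=\rho\dv{u}{\rho}=\frac{m_\text{e}c^2}{3\mu_\text{e}m_\text{p}}\left(\frac{x^2}{\sqrt{1+x^2}}-K_3\gamma x^3\right),
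\end{equation}
where $K_3=64\pi^2G\mu_\text{e}^2m_\text{p}^2m_\text{e}^2c/h^3$, which is $4.0\times10^{-17}\rm\,cm^{-2}$ for $\mu_\text{e}=2$. We take $\gamma\le0$, the sign preferred by the earlier fits. The two terms in Eq.~\eqref{e:q} are then nonnegative, and their logarithmic slopes with respect to $\rho$ are $[1+(1+x^2)^{-1}]/3$ and $1$. Therefore
\begin{equation}\label{e:s}
 \frac13<s<1,\qquad s\equiv\dv{\ln q}{\ln\rho}=\dv{q}{u}.
\end{equation}
The upper limit means that $\dv*{u}{\rho}=q/\rho$ decreases, so $u(\rho)$ is concave. The lower limit means that $q/\rho^{1/3}$ increases strictly. Writing the effective pressure as
\begin{equation}
 \Pi(\rho)=\int_0^\rho q\dd{\rho'}=\rho^{4/3}\int_0^1\frac{q(t\rho)}{(t\rho)^{1/3}}\,t^{1/3}\dd{t},
\end{equation}
we see that $\Pi/\rho^{4/3}$ also increases strictly.

We first compare two spherical configurations $A$ and $B$ of the same mass $M$. Their densities are continuous, are positive and continuously differentiable in the interior, and vanish at the surface. We show that the conditions
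\begin{equation}\label{e:AB}
 -\dv{u(\rho_A)}{r}\ge\frac{Gm_A}{r^2},\qquad
 -\dv{u(\rho_B)}{r}\le\frac{Gm_B}{r^2}
\end{equation}
imply
\begin{equation}\label{e:order}
 \Rs_A\le\Rs_B,\qquad m_A(r)\ge m_B(r)\ \text{ for all } r.
\end{equation}
The argument is a rescaling, in the spirit of the uniqueness proof of \cite{Lieb1987} for ordinary WDs. Let us use the enclosed mass $m$ as the coordinate, so that
\begin{equation}\label{e:rm}
 r^3(m)=\frac{3}{4\pi}\int_0^m\frac{\dd{m'}}{\rho(m')}.
\end{equation}
The ratio $r_A/r_B$ extends continuously to $[0,M]$, with the value $(\rho_B/\rho_A)^{1/3}$ at $m=0$. Suppose that its maximum $\lambda$ exceeds $1$. Since $\dd{\Pi}=\rho\dd{u}$, integrating Eq.~\eqref{e:AB} inward from the surface gives, for $m<M$,
\begin{equation}
\begin{split}
 \Pi(\rho_A)&\ge\int_m^M\frac{Gm'\dd{m'}}{4\pi r_A^4}
 \ge\frac{1}{\lambda^4}\int_m^M\frac{Gm'\dd{m'}}{4\pi r_B^4}\\
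 &\ge\lambda^{-4}\,\Pi(\rho_B)>\Pi\left(\lambda^{-3}\rho_B\right).
\end{split}
\end{equation}
The last step uses the strict increase of $\Pi/\rho^{4/3}$. Hence $\rho_A>\lambda^{-3}\rho_B$ for every $m<M$. By Eq.~\eqref{e:rm}, $r_A/r_B<\lambda$ on the whole of $[0,M]$, which contradicts the definition of $\lambda$. Thus $r_A(m)\le r_B(m)$, and Eq.~\eqref{e:order} follows.

Now let $\eps(r)$ be monotonic. We compare the actual star with a reference star that has the same $M$ and $\gamma$, but $\psi=0$, and we denote the radius of the latter by $\Rs_0$. If $\eps$ increases outward, Eq.~\eqref{e:hydro} shows that Eq.~\eqref{e:AB} holds with the actual star as $A$ and the reference star as $B$. If $\eps$ decreases outward, the roles are exchanged. We set $u=\psi=0$ outside each star. In both cases $\psi_A\le0\le\psi_B$ and one of them vanishes, so that $\psi_B-\psi_A=\abs{\psi}$.

The symmetry of the Newtonian kernel gives $\int\rho_AU_B\dd{V}=\int\rho_BU_A\dd{V}$. With the definition of $W$ in Eq.~\eqref{e:first}, this becomes
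\begin{equation}\label{e:D}
\begin{split}
 D&\equiv GM^2\left(\frac1{\Rs_A}-\frac1{\Rs_B}\right)\\
 &=\int\left(\rho_AW_B-\rho_BW_A\right)\dd{V},
\end{split}
\end{equation}
where the integral extends over $r<\Rs_B$. In this region $W_B=u_B+\psi_B$. Moreover, $W_A\le u_A+\psi_A$, because equality holds inside $A$ and $W_A$ is negative outside it. The concavity of $u$ gives $u_A\le u_B+q_B(\rho_A-\rho_B)/\rho_B$, or equivalently
\begin{equation}
 \rho_Au_B-\rho_Bu_A\ge(\rho_A-\rho_B)(u_B-q_B).
\end{equation}
Substituting these three relations in Eq.~\eqref{e:D}, we obtain
\begin{equation}\label{e:D2}
 D\ge\int\rho_B\abs{\psi}\dd{V}+\int(\rho_A-\rho_B)(W_B-q_B)\dd{V}.
\end{equation}
We integrate the last term by parts. There is no boundary contribution, since $m_A-m_B$ vanishes at $r=0$ and at $r=\Rs_B$. Using $\dv*{W_B}{r}=-Gm_B/r^2$ and then Eq.~\eqref{e:AB}, we find that this term is
\begin{equation}
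\begin{split}
 &\int_0^{\Rs_B}(m_A-m_B)\left(\frac{Gm_B}{r^2}+s_B\dv{u_B}{r}\right)\dd{r}\\
 &\quad\ge\int_0^{\Rs_B}(m_A-m_B)(1-s_B)\frac{Gm_B}{r^2}\dd{r}.
\end{split}
\end{equation}
It is nonnegative by Eqs.~\eqref{e:s} and~\eqref{e:order}. Eq.~\eqref{e:D2} therefore yields
\begin{equation}\label{e:ineq}
 \left\langle\abs{\eps-\eps_\text{s}}\right\rangle\le
 \frac{GM}{k_\text{p}c^2\Rs}\abs{1-\frac{\Rs}{\Rs_0}}.
\end{equation}
Here $\langle X\rangle=M^{-1}\int\rho_BX\dd{V}$ is the mass average over the larger of the two stars, with $\eps$ set to $\eps_\text{s}$ for $r>\Rs$. Note that we have not assumed the extra force to be weak compared with gravity, nor any shape for $\eps(r)$ beyond monotonicity.

To use Eq.~\eqref{e:ineq}, we need $\Rs_0$ for $\gamma<0$. Eq.~\eqref{e:order} brackets it in terms of the standard Chandrasekhar radius $\Rs_\text{Ch}(M)$. Let $x_*$ be an upper limit on the central value of $x$ in the standard star of mass $M$, and define
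\begin{equation}
 \eta=K_3\abs{\gamma}\,x_*\sqrt{1+x_*^2}.
\end{equation}
For $x\le x_*$, Eq.~\eqref{e:q} shows that $q$ lies between $1$ and $1+\eta$ times its value at $\gamma=0$. Since $\dv*{u}{r}=q\,\dv*{\ln\rho}{r}$, the standard density profile satisfies the condition on $A$ in Eq.~\eqref{e:AB}.

Next, consider the Chandrasekhar star of mass $M$ constructed with $G/(1+\eta)$ in place of $G$. At fixed central density, masses scale as $G^{-3/2}$ and radii as $G^{-1/2}$. This star is thus a rescaled copy of a standard star lighter than $M$, and it has $x\le x_*$ everywhere. Hence it satisfies the condition on $B$. The reference star satisfies both conditions with equality, so that
\begin{equation}\label{e:bracket}
 \Rs_\text{Ch}(M)\le\Rs_0\le\sqrt{1+\eta}\;\Rs_\text{Ch}\!\left(\frac{M}{(1+\eta)^{3/2}}\right).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
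\section{Observational bounds on fine-structure constant and proton-to-electron mass ratio}\label{Sec:3}

Eq.~\eqref{e:main} requires a mass and a radius obtained without the redshift and without a theoretical mass--radius relation. This excludes catalog masses of single WDs, as well as eclipsing binaries whose inclinations were fixed by the redshift. We use three well-studied binaries that meet the requirement, listed in Table~\ref{tab:data}. In each of them, the Doppler shift is found from the nondegenerate stars of the system. We therefore assume for now that the offset is confined to the vicinity of the WD, so that it neither shifts the lines of a companion nor affects the orbit. We remove this assumption below. All numbers in this section follow from published values by elementary arithmetic.

\begin{table*}
\centering
\caption{Masses, radii, and redshifts of the WDs. The errors on $v$ include the allowances described in the text.}
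\label{tab:data}
\begin{tabular}{lccccc}
\hline\hline
Star & $M$ ($\mathrm{M}_\odot$) & $\Rs$ ($10^{-2}\,\mathrm{R}_\odot$) & $GM/\Rs c$ ($\mathrm{km\,s^{-1}}$) & $v$ ($\mathrm{km\,s^{-1}}$) & $\delta v$ ($\mathrm{km\,s^{-1}}$)\\
\hline
40\,Eri\,B & $0.573\pm0.018$ & $1.308\pm0.020$ & $27.8\pm1.0$ & $25.8\pm1.4$ & $-2.0\pm1.7$\\
RR\,Cae & $0.448\pm0.002$ & $1.57\pm0.01$ & $18.2\pm0.1$ & $19.2\pm2.4$ & $+1.0\pm2.4$\\
Sirius\,B & $1.018\pm0.011$ & $0.8098\pm0.0046$ & $80.0\pm1.0$ & $80.7\pm4.9$ & $+0.7\pm5.0$\\
\hline
\end{tabular}
\end{table*}

For 40\,Eri\,B, the mass comes from the visual orbit~\citep{Mason2017}. The radius, obtained from the flux and parallax, and the predicted redshift are from \cite{Bond2017b}. The measured redshift is that of \cite{Reid1996}. \cite{Koester1991} found a consistent value, $26.5\pm1.5\kms$, which we omit because the sign of its orbital correction is uncertain~\citep{Bond2017b}.

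For RR\,Cae, the secondary eclipse fixes the inclination, and we take the mass and radius from \cite{Parsons2017}. \cite{Ribeiro2013} measured a systemic velocity of $98\pm1\kms$ for the WD. For the companion, their H$\alpha$, H$\beta$, cross-correlation, and mean-profile velocities are $77.9$, $80.5$, $77.5$, and $82.2\kms$. (We discard their strongly discrepant He\,I velocity.) These differ by more than their formal errors, so we adopt their mean and full standard deviation, $79.5\pm2.2\kms$. The companion has a mass of $0.17\Msun$ and a radius of $0.21\Rsun$~\citep{Parsons2018}, and hence a redshift of $0.5\kms$. The mutual potentials and the transverse Doppler effect contribute a further $0.2\kms$. Thus $v=98-79.5+0.7=19.2\kms$.

For Sirius\,B, the mass and radius are from \cite{Bond2017a}. \cite{Joyce2018} measured a shift of $78.21\kms$ relative to Sirius\,A. They added $2.44\kms$ for the orbital motion and the redshift of Sirius\,A, and obtained $80.65\pm0.77\kms$. From the velocities they quote, $-5.596\kms$ for B and $-8.794\kms$ for A, together with the $0.759\kms$ redshift of A, we find the same correction with the opposite sign. We keep their published value but add the whole difference, $4.88\kms$, in quadrature to its error.

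The weighted mean of the last column of Table~\ref{tab:data} is $-0.88\pm1.34\kms$, with $\chi^2=1.1$ for two degrees of freedom. Pressure shifts of the line cores could be common to all three stars, and \cite{Joyce2018} estimate them at below $1\kms$ for Sirius\,B. Adding $1\kms$ in quadrature for this effect, we have $\delta v=-0.88\pm1.67\kms$. We attribute a single offset to all the stars, as the mass--radius fits do. Eqs.~\eqref{e:kH} and~\eqref{e:main} then give
\begin{equation}\label{e:nu}
 \frac{\Delta\nu}{\nu}=(2.9\pm5.6)\times10^{-6}
\end{equation}
at $1\sigma$, for any $\mathsf{R}$ and $\mathsf{S}$. For $\mathsf{R}=278$ and $\mathsf{S}=742$, we have $ck_\text{H}=1.12\times10^{8}\kms$, and therefore
\begin{align}
 \frac{\Delta\alpha}{\alpha}&=(0.8\pm1.5)\times10^{-8},\label{e:alpha}\\
 \frac{\Delta\mu}{\mu}&=(-3.9\pm7.5)\times10^{-9}.\label{e:mu}
\end{align}
Table~\ref{tab:bounds} compares these with the earlier results and gives the values for other scenarios.

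The error on $\mathsf{S}$ only rescales Eq.~\eqref{e:alpha} by $9\%$. Eq.~\eqref{e:mu} is less robust, because $k_\text{p}-k_\text{e}=-0.5$ results from a near cancellation. If the errors on $\mathsf{R}$ and $\mathsf{S}$ are treated as independent, this coefficient is uncertain by $27$. The uncertainty of $\Delta\mu/\mu$ then becomes $27\times(0.8^2+1.5^2)^{1/2}\times10^{-8}=4.6\times10^{-7}$.

\begin{table*}
\centering
\caption{Bounds with $1\sigma$ errors. The first two rows list absolute values. The alternative pairs $(\mathsf{R},\mathsf{S})$ are from \cite{Coc2007} and \cite{Nakashima2010}.}
\label{tab:bounds}
\begin{tabular}{lcccc}
\hline\hline
Source & $(\mathsf{R},\mathsf{S})$ & $\gamma$ ($\mathrm{cm^2}$) & $\Delta\alpha/\alpha$ & $\Delta\mu/\mu$\\
\hline
\cite{Kalita2023} & $(278,742)$ & $-1.8\times10^{14}$ & $1.5^{+12.1}_{-12.3}\times10^{-5}$ & $1.2^{+7.4}_{-7.5}\times10^{-5}$\\
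\cite{Uniyal2025} & $(278,742)$ & $-3.69\times10^{13}$ & $0.2^{+3.3}_{-3.9}\times10^{-6}$ & $0.2^{+3.7}_{-3.5}\times10^{-6}$\\
This work & $(278,742)$ & any & $(0.8\pm1.5)\times10^{-8}$ & $(-3.9\pm7.5)\times10^{-9}$\\
This work & $(36,160)$ & any & $(3.6\pm6.8)\times10^{-8}$ & $(-0.7\pm1.3)\times10^{-6}$\\
This work & $(109,0)$ & any & $(1.2\pm2.2)\times10^{-6}$ & $(1.0\pm1.9)\times10^{-4}$\\
This work & masses fixed & any & $(1.5\pm2.8)\times10^{-6}$ & \nodata\\
\hline
\end{tabular}
\end{table*}

The Hyades provide a test that involves no companion. \cite{Pasquini2023} measured H$\alpha$ in eight cluster WDs against the laboratory wavelength and obtained their Doppler shifts from astrometry. They also inferred $M/\Rs$ from photometry and standard WD models. In their Table~2, the redshift values of $M/\Rs$ minus the photometric ones are $-2.5$, $-0.7$, $1.4$, $1.0$, $1.1$, $5.4$, $0.1$, and $-0.5$ in solar units. The respective errors are $2.2$, $1.9$, $1.8$, $1.8$, $1.8$, $3.1$, $1.8$, and $1.8$. Multiplying the weighted mean by $0.636\kms$, we find $\delta v=0.2\pm0.4\kms$.

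These authors note that a different photometric calibration changes $M/\Rs$ by $4\%$, which is $1.7\kms$ at the mean redshift of $43\kms$. Including this and the pressure shift, we obtain
\begin{equation}\label{e:hyades}
 \frac{\Delta\alpha}{\alpha}=(-0.2\pm1.8)\times10^{-8}.
\end{equation}
This holds for an offset that is uniform in the WD, however it behaves outside. The photometric masses assume $\gamma=0$, but we can estimate their sensitivity to $\gamma$ from Eq.~\eqref{e:bracket}. These stars have $x_*\simeq2$ and $\abs{\dv*{\ln M}{\ln\Rs}}\lesssim1.5$. At $\gamma=-1.8\times10^{14}\rm\,cm^2$ we have $\eta=0.032$, and the mass at fixed radius increases by at most about $(1.5+0.75)\eta\simeq7\%$. This moves Eq.~\eqref{e:hyades} by no more than about $3\times10^{-8}$.

Finally, we let the core differ from the surface. We use Sirius\,B, whose mass and radius, $\Rs=5634\pm32\rm\,km$, lie within the range selected by \cite{Kalita2023}. Eq.~\eqref{e:ineq} becomes
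\begin{equation}\label{e:sirius}
 \left\langle\abs{\eps-\eps_\text{s}}\right\rangle\le7.2\times10^{-7}\,\abs{1-\Rs/\Rs_0}.
\end{equation}
For $\mu_\text{e}=2$ and one atomic mass unit per nucleon, the tabulated solutions of \cite{Chandra1935} with central $x=2$ and $x=3$ have masses of $0.897$ and $1.096\Msun$ and radii of $6480$ and $5000\rm\,km$. Hence we may take $x_*=3$, and interpolation gives $\Rs_\text{Ch}=5580\rm\,km$. For $\gamma=-3.69\times10^{13}\rm\,cm^2$, we have $\eta=0.014$, and the upper limit in Eq.~\eqref{e:bracket} is $5780\rm\,km$. For $\gamma=-1.8\times10^{14}\rm\,cm^2$, we have $\eta=0.068$, and it is $6500\rm\,km$.

The errors on $M$ and $\Rs$ amount to $1.6\%$ in $\Rs/\Rs_0$. We allow a further $3\%$ for the Coulomb, thermal, and envelope corrections that the cold model omits. This allowance is an estimate, supported by the agreement of both the cold model and full evolutionary models~\citep{Bond2017a} with the observed radius. Adding it linearly to twice the measurement error, we widen the range of $\Rs_0$ by $6.2\%$ on each side. The ranges become $5230$--$6140\rm\,km$ and $5230$--$6900\rm\,km$, and Eq.~\eqref{e:sirius} gives upper limits of $0.6\times10^{-7}$ and $1.4\times10^{-7}$, respectively. The redshift of Sirius\,B alone gives $\abs{\eps_\text{s}}<1.0\times10^{-7}$ at $2\sigma$. By the triangle inequality, every monotonic profile in this star therefore satisfies
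\begin{equation}\label{e:core}
 \left\langle\frac{\abs{\Delta\alpha}}{\alpha}\right\rangle<
 \begin{cases}
 1.6\times10^{-7}, & \abs{\gamma}\le3.69\times10^{13}\rm\,cm^2,\\
 2.4\times10^{-7}, & \abs{\gamma}\le1.8\times10^{14}\rm\,cm^2,
 \end{cases}
\end{equation}
for $\gamma\le0$, with each measurement taken at its $2\sigma$ limit.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion and conclusions}\label{Sec:4}

We have constrained the same offset as \cite{Kalita2023} and \cite{Uniyal2025}, with the same gravity model and unification parameters. The uncertainty in Eq.~\eqref{e:alpha} is about $8000$ times smaller than that of the former and $240$ times smaller than that of the latter. Their results are consistent with zero, and hence with ours. However, their central values would displace the Balmer lines by about $1700$ and $24\kms$, which the observations exclude. The dependence of those bounds on $\gamma$ arises because $\gamma$ and $\eps$ both deform the mass--radius curve. It disappears once the mass, radius, and redshift are measured separately.

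Eq.~\eqref{e:ineq} covers a case that neither photospheric lines nor fits with uniform constants can address. A difference between the core and the surface exerts a force, and the measured radius limits this force. The resulting bound in Eq.~\eqref{e:core} is about thirty times below the previous $2\sigma$ uncertainty, although it allows an arbitrary monotonic profile and any $\gamma$ between zero and the earlier best fits. It is proved for the cold stellar model with $\gamma\le0$, and its application relies on the stated $3\%$ allowance. It does not constrain oscillating profiles or the value in a central region of negligible mass.

Some further limitations should be noted. As in the mass--radius analyses, most of the sensitivity to $\alpha$ comes from the large value of $\mathsf{S}$, and the scenario-independent result is Eq.~\eqref{e:nu}. If all masses are fixed in Planck units, the uncertainty is $2.8\times10^{-6}$. This is still eight times smaller than that of \cite{Hu2021}, although their method needs no assumption about the masses. For $\mu$, we improve on the mass--radius bounds by a factor of about eight even with independent errors on $\mathsf{R}$ and $\mathsf{S}$. Eq.~\eqref{e:mu} is comparable to the value reported by \cite{Le2021}, but since it relies on a cancellation, we do not claim to supersede that value. Bounds from Sun-like stars~\citep{Murphy2022} and atomic clocks~\citep{Filzinger2023} concern much weaker potentials and lower densities, and they are complementary to ours.

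The precision is presently limited by the velocities. A modern spectrum of 40\,Eri\,B, a better systemic velocity for the companion of RR\,Cae, and a check of the orbital correction for Sirius\,B would each tighten the result. In summary, within this unification scenario, $\alpha$ at the surface of these WDs agrees with its laboratory value to a few parts in $10^8$, whatever the value of the modified gravity parameter.

\end{document}
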